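\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The critical sparsity for the harmonic heat equation]{Uncertainty principles for the Hermite semigroup and the critical sparsity for null-controllability}
\author{Claude}
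\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the null-controllability of the harmonic heat equation on $\rr^d$, $d\geq 2$, from sets having measure at least $e^{-|x|^a}$ in the balls $B(x,|x|^\delta)$. The known results require $a<1-\delta$, which is the limit of the method of spectral inequalities. We show that the critical exponent is $a_c=\frac{d}{d-1}(1-\delta)$ for unions of balls with spacing $|x|^\delta$ and radius $e^{-|x|^a}$: when $a<a_c$, almost every placement of the balls gives null-controllability in any positive time, and when $a\geq a_c$, no placement does. In the plane, the sharp condition $a<2(1-\delta)$ is sufficient for all measurable sets. In higher dimensions, $a<\frac{d+2}{d+1}(1-\delta)$ is sufficient for all measurable sets. The sharp results come from a new uncertainty principle: at a suitable small complex time, a finite combination of Hermite functions is a Gaussian factor times a function whose Fourier transform concentrates on a sphere of codimension two.
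\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find how sparse a measurable set $\omega\subset\rr^d$ can be while still controlling the harmonic heat equation
\begin{equation}\label{heat}
\left\lbrace\begin{array}{ll}
(\partial_t+\cH)f(t,x)=u(t,x)\un_\omega(x), \quad & x\in\rr^d,\ t>0,\\
f|_{t=0}=f_0\in L^2(\rr^d), &
\end{array}\right.
\qquad \cH=-\Delta_x+|x|^2 .
\end{equation}
Without the potential, the null-controllability is equivalent to the thickness of $\omega$, see \cite{EV,WWZZ}. With the potential, thickness is still sufficient \cite{BJP} and a half-space is still insufficient \cite{Miller08}, but there is much room between the two. Martin and Pravda-Starov \cite{MP} allowed the holes of $\omega$ to grow like $|x|^\delta$, with $\delta<1$, and Martin \cite{Martin} extended this to general semigroups with Gelfand-Shilov smoothing effects. Dicke, Seelmann and Veseli\'c \cite{DSV} also allowed the proportion of $\omega$ to decay at infinity. The following notion describes both features.

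\begin{definition}\label{def_thick}
Let $0\leq\delta<1$ and $a>0$. A measurable set $\omega\subset\rr^d$ is $(\delta,a)$-thick if there exists $K\geq1$ such that
$$\forall x\in\rr^d,\quad |\omega\cap B(x,K\langle x\rangle^\delta)|\geq e^{-K\langle x\rangle^a},$$
where $\langle x\rangle=(1+|x|^2)^{1/2}$ and $|\cdot|$ denotes the Lebesgue measure.
\end{definition}

Let $(\Phi_\alpha)_{\alpha\in\nn^d}$ be the Hermite basis, so that $\cH\Phi_\alpha=(2|\alpha|+d)\Phi_\alpha$, and let $\cE_N$ be the span of the $\Phi_\alpha$ with $|\alpha|\leq N$. To our knowledge, the best available result on this scale of sets is the following one.

\begin{theorem}[Dicke, Seelmann \& Veseli\'c \cite{DSV}]\label{known}
If $\omega$ is $(\delta,a)$-thick with $a<1-\delta$, there exists $C>0$ such that
\begin{equation}\label{spectral}
\forall N\geq1,\ \forall f\in\cE_N,\quad \|f\|_{L^2(\rr^d)}\leq \exp\big(CN^{\frac{1+\delta+a}{2}}\big)\|f\|_{L^2(\omega)},
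\end{equation}
and the equation \eqref{heat} is null-controllable from $\omega$ in any positive time.
\end{theorem}

This result has been extended to Shubin operators by Alphonse and Seelmann \cite{AS}, and to non-analytic potentials in \cite{DSV2,ZZ,Wang,MZ}. All these works prove a spectral inequality such as \eqref{spectral} and then apply the Lebeau-Robbiano method \cite{LR}, which needs a constant growing like $e^{o(N)}$. We shall see that no such inequality holds on the class of $(\delta,a)$-thick sets when $a\geq1-\delta$. As is pointed out in \cite{DSV}, the failure of a spectral inequality does not by itself exclude null-controllability.

We show that the threshold for null-controllability lies strictly further, in every dimension $d\geq2$. For unions of small balls in general position, it is
\begin{equation}\label{ac}
a_c=\frac{d}{d-1}(1-\delta),
\end{equation}
and in the plane this value is also the threshold for the class of all $(\delta,a)$-thick sets. A count of parameters explains \eqref{ac}. Being small on a tiny ball amounts to vanishing to a high order $L$ at its center. This imposes about $L^d$ conditions on the space $\cE_N$, of dimension $N^d$, but only $L^{d-1}$ conditions on an eigenspace, of dimension $N^{d-1}$. The first count yields $1-\delta$ and the second one yields $a_c$. The main point is to prove that observing during a short time interval is enough to reach the second count, although such an observation does not separate the eigenspaces at an affordable cost.

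Section~\ref{main} contains the statements of the uncertainty principles and of the null-controllability results. The former are proved in Section~\ref{proof_up} and the latter in Section~\ref{proof_control}. Classical estimates on Hermite functions and on analytic functions are collected in the appendix (Section~\ref{appendix}).

\section{Statement of the main results}\label{main}
In the whole paper, $d\geq2$ and $\|\cdot\|$ stands for the norm of $L^2(\rr^d)$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $d$, and on $\delta$ and $a$ when these parameters are present, unless otherwise stated. The model control sets are the following ones.

\begin{definition}\label{def_array}
Let $0\leq\delta<1$ and $\Psi(y)=|y|^{\frac{\delta}{1-\delta}}y$. A $\delta$-array is a family $(x_k)_{k\in\zz^d}$ of the form $x_k=\Psi(k+y_k)$, with $y_k\in[0,1)^d$. A property holds for almost every $\delta$-array if it holds almost surely when the $y_k$ are independent and uniformly distributed. For $a>0$, we associate to a $\delta$-array the set
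$$\omega_a=\bigcup_{k\in\zz^d}B\big(x_k,e^{-\langle x_k\rangle^a}\big).$$
\end{definition}

A $0$-array has one point in each unit cube of the grid. In general, the cell $\Psi(k+[0,1)^d)$ containing a point $x$ has diameter at most $C\langle x\rangle^\delta$, so that $\omega_a$ is always $(\delta,a)$-thick. Moreover, at most $CR^{d(1-\delta)}$ cells meet the ball $B(0,R)$, when $R\geq1$.

\subsection{Some uncertainty principles}
\subsubsection{Concentration on a sphere of codimension two}
By a $(d-2)$-sphere of radius $R\geq0$, we mean a set $\{\xi\in\rr^d:\ (\xi-\xi_*)\cdot e=0,\ |\xi-\xi_*|=R\}$, with $e$ a unit vector. When $d=2$, it has at most two points. The frequencies of an element of $\cE_N$ may fill a ball of radius $\sqrt N$. The next theorem removes two dimensions from this ball. Notice that $e^{-t\cH}f$ makes sense for all $t\in\cc$ when $f\in\cE_N$.

\begin{theorem}\label{sphere}
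There exist $C,N_0\geq1$ with the following property. Let $N\geq N_0$, $N^{-1/2}\leq\tau\leq\frac12$ and $f\in\cE_N$ with $\|f\|=1$. There exist a time $t\in\cc$ with $|t|\leq2\tau$, a point $x_0\in B(0,C\sqrt N)$, a $(d-2)$-sphere $\Sigma$ through the origin with radius at most $C\sqrt N$, and an entire function
$$g(x)=\int_{\rr^d}e^{i(x-x_0)\cdot\xi}\,\Gamma(\xi)\,d\xi$$
such that, with $\kappa=\tau^4/(C\log^2N)$,
\begin{align}
&\forall\xi\in\rr^d, && |\Gamma(\xi)|\leq Ce^{-\kappa\dist(\xi,\Sigma)^2}\quad\text{and}\quad|\Gamma(\xi)-1|\leq C|\xi|,\label{S1}\\
&\forall x\in\rr^d, && |g(x)|\leq e^{C\tau N}|(e^{-t\cH}f)(x)|,\label{S2}\\
&\forall x,y\in\rr^d,\ |y|\leq1, && |g(x+iy)|\leq e^{CN-|x|^2/6}.\label{S3}
\end{align}
\end{theorem}

The proof maximizes the Bargmann transform \cite{Bargmann} of $f$ against a weight. This produces a point of the complex phase space, whose position is in general not real. The real and imaginary parts of the time are then two parameters with which to make it real, and they account for the two dimensions gained. Good contours through such points are a standard tool of analytic microlocal analysis \cite{Sjostrand}, and the use of complex frequencies to lift the degeneracy of the energy shells goes back at least to Thomas \cite{Thomas}. The choice of a weight that is concave in the squared angular momentum seems to be new.

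\subsubsection{Time-integrated spectral inequalities}
For $\tau>0$, we set
$$\cO_{\tau,\omega}(f)=\Big(\int_0^\tau\|e^{-t\cH}f\|^2_{L^2(\omega)}\,dt\Big)^{1/2}.$$

\begin{theorem}\label{up_thick}
There exist $C,N_0\geq1$ with the following property. Let $N\geq N_0$, $N^{-1/2}\leq\tau\leq\frac12$, $1\leq\rho\leq\sqrt N$, $0<\gamma\leq\frac12$ and $\omega\subset\rr^d$ be a measurable set such that
$$\forall x\in B(0,C\sqrt N),\quad|\omega\cap B(x,\rho)|\geq\gamma|B(x,\rho)|.$$
Then
$$\forall f\in\cE_N,\quad\|f\|\leq e^{C\tau N}\gamma^{-CL}\,\cO_{\tau,\omega}(f),$$
where one can take
\begin{enumerate}
\item[(i)] $L=\rho^2\,\tau^{-4}\log^3N$, if $d=2$;
\item[(ii)] $L=\rho^{\frac{d+2}{d+1}}N^{\frac{d}{2(d+1)}}\,\tau^{-1}\log N$, for any $d\geq2$.
\end{enumerate}
\end{theorem}

In the spectral inequalities of \cite{DSV,AS}, the exponent of $\gamma^{-1}$ is of order $\rho\sqrt N$. In (i), the frequency only enters this exponent through a logarithm. Assertion (ii) does not use Theorem~\ref{sphere}. It comes from the classical fact that the logarithm of a function in a Hardy space is integrable (see e.g.\ \cite{HJ}), applied along an orbit of the oscillator.

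\begin{theorem}\label{up_random}
Let $0\leq\delta<1$ and $0<a<a_c$. There exist $\eps,C>0$ such that, for almost every $\delta$-array and all sufficiently large $N$,
$$\forall f\in\cE_N,\quad\|f\|\leq e^{C\tau N}\,\cO_{\tau,\omega_a}(f),\qquad\text{with }\tau=N^{-\eps}.$$
\end{theorem}

The proof combines Theorem~\ref{sphere} with a bound on a Christoffel function and the matrix Chernoff inequality. These last two tools are used together in the theory of least squares approximation from random samples \cite{CDL}.

\subsection{Applications to the null-controllability of the harmonic heat equation}
\begin{definition}
The equation \eqref{heat} is null-controllable from $\omega$ in time $T>0$ if every $f_0\in L^2(\rr^d)$ admits a control $u\in L^2((0,T)\times\rr^d)$ for which the mild solution vanishes at time $T$.
\end{definition}

By duality \cite[Theorem~2.44]{Coron}, this property holds if and only if there exists $C_T>0$ such that
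\begin{equation}\label{obs}
\forall f\in L^2(\rr^d),\quad\|e^{-T\cH}f\|\leq C_T\,\cO_{T,\omega}(f).
\end{equation}
Our first result identifies the critical exponent in every dimension.

\begin{theorem}\label{control_array}
Let $d\geq2$, $0\leq\delta<1$, $a>0$ and $a_c=\frac{d}{d-1}(1-\delta)$.
\begin{enumerate}
\item[(i)] If $a<a_c$, then for almost every $\delta$-array, \eqref{heat} is null-controllable from $\omega_a$ in any positive time.
\item[(ii)] If $a=a_c$, there exists $T_0>0$ such that, for every $\delta$-array, \eqref{heat} is not null-controllable from $\omega_a$ in any time $T<T_0$.
\item[(iii)] If $a>a_c$, then for every $\delta$-array, \eqref{heat} is not null-controllable from $\omega_a$ in any time.
\end{enumerate}
\end{theorem}

In the plane, neither randomness nor any regularity of the control set is needed.

\begin{theorem}\label{control_plane}
Let $d=2$, $0\leq\delta<1$ and $a>0$. The equation \eqref{heat} is null-controllable in any positive time from every $(\delta,a)$-thick set if and only if
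$$2\delta+a<2.$$
More generally, it is null-controllable in any positive time from a measurable set $\omega\subset\rr^2$ if, for all large $R$, there exist $\rho\geq1$ and $0<\gamma\leq\frac12$ such that
\begin{equation}\label{logcond}
\forall x\in B(0,R),\quad|\omega\cap B(x,\rho)|\geq\gamma|B(x,\rho)|,\qquad\text{and}\qquad\rho^2\log\frac1\gamma\leq\frac{R^2}{\log^9R}.
\end{equation}
\end{theorem}

In higher dimensions, the range of Theorem~\ref{known} is also enlarged for all measurable sets.

\begin{theorem}\label{control_all}
Let $d\geq2$, $0\leq\delta<1$ and $0<a<\frac{d+2}{d+1}(1-\delta)$. The equation \eqref{heat} is null-controllable in any positive time from every $(\delta,a)$-thick set.
\end{theorem}

These three theorems are out of reach of spectral inequalities:

\begin{proposition}\label{no_spectral}
If $a\geq1-\delta$, there exists $c>0$ such that, for every $\delta$-array and all large $N$, some non-zero $f\in\cE_N$ satisfies $\|f\|_{L^2(\omega_a)}\leq e^{-cN}\|f\|$. If $a>1-\delta$, the constant $c$ can be taken arbitrarily large.
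\end{proposition}

Two questions are not answered here. When $d\geq3$ and $\frac{d+2}{d+1}(1-\delta)\leq a<a_c$, we do not know whether \emph{every} $(\delta,a)$-thick set gives null-controllability. When $a=a_c$, we do not know what happens in large time.

\section{Proof of the uncertainty principles}\label{proof_up}
In this section, $N$ is large, $N^{-1/2}\leq\tau\leq\frac12$, and $f=\sum_{|\alpha|\leq N}c_\alpha\Phi_\alpha$ satisfies $\|f\|=1$. On $\cc^d$, we write $w\cdot z=\sum_jw_jz_j$ and $w^2=w\cdot w$, while $|w|$ is the Hermitian norm.

\subsection{The Bargmann transform}
For $w\in\cc^d$ and $\lambda\in\cc$, we set
$$F(w)=\sum_{|\alpha|\leq N}c_\alpha\frac{w^\alpha}{\sqrt{\alpha!}},\qquad f_\lambda=\sum_{|\alpha|\leq N}\lambda^{|\alpha|}c_\alpha\Phi_\alpha,$$
so that $e^{-t\cH}f=e^{-dt}f_\lambda$ when $\lambda=e^{-2t}$. The integral representation of the Hermite polynomials gives
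\begin{equation}\label{rep}
f_\lambda(x)=c_de^{-x^2/2}\int_{\rr^d}F\big(\lambda(\sqrt2x+i\eta)\big)e^{-|\eta|^2/2}\,d\eta,\qquad c_d=\pi^{-\frac d4}(2\pi)^{-\frac d2}.
\end{equation}
Given $\lambda\neq0$ and $w_0,\zeta\in\cc^d$ with $F(w_0)\neq0$, we define
\begin{equation}\label{defG}
v=\frac{w_0}{\lambda},\qquad x_0=\frac{v+\lambda\zeta}{\sqrt2},\qquad G(z)=e^{-\lambda\zeta\cdot z}\,\frac{F(w_0+\lambda z)}{F(w_0)}.
\end{equation}
We move the contour in \eqref{rep} from $\sqrt2x+i\rr^d$ to $v+i\rr^d$. We obtain for all $x\in\cc^d$,
\begin{equation}\label{factor}
f_\lambda(x)=c_dF(w_0)e^{P(x)}g(x),\qquad g(x)=\int_{\rr^d}G(i\eta)e^{-|\eta|^2/2}e^{-i\sqrt2\eta\cdot(x-x_0)}\,d\eta,
\end{equation}
where $P(x)=\frac12(x-\sqrt2v)^2-\frac12v^2$. For $x,y\in\rr^d$, we have
\begin{equation}\label{reP}
\re P(x+iy)=\tfrac12|x-\sqrt2\re v|^2-\tfrac12|v|^2-\tfrac12|y|^2+\sqrt2\,y\cdot\im v.
\end{equation}

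For $p\geq1$, we denote by $M(p)$ the maximum of $\log|F(w)|-\frac p2|w|^2$ on $\cc^d$, and we choose a point $w_p$ where it is attained. Directly from the definition,
\begin{equation}\label{subgrad}
\forall p,p'\geq1,\quad M(p')\geq M(p)-\tfrac12(p'-p)|w_p|^2,
\end{equation}
which implies that $p\mapsto|w_p|$ is non-increasing. Let us check that
\begin{equation}\label{Mbounds}
|w_p|^2\leq N\qquad\text{and}\qquad M(p)\geq-C\log N-\tfrac12(p-1)N.
\end{equation}
As $F$ has degree at most $N$, we have for $0<s<1$,
$$|F(w_p)|\leq s^{-N}\max_{z\in\cc,\ |z|=s}|F(zw_p)|\leq s^{-N}e^{-\frac p2(1-s^2)|w_p|^2}|F(w_p)|,$$
and the first bound follows by letting $s\to1$. Next, $\int_{\cc^d}|F|^2e^{-|w|^2}=\pi^d$, and $|F(w)|^2\leq2^Ne^{|w|^2/2}$ by the Cauchy-Schwarz inequality. Half of this integral is therefore carried by $\{|w|^2\leq4N\}$. This gives $M(1)\geq-C\log N$, and the second bound follows from \eqref{subgrad}.

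\subsection{Proof of Theorem~\ref{sphere}}
We may replace $f$ by $f_{e^{\pm i\tau}}$, since this shifts the time by $\tau/2$. After possibly doing so, we shall find $\lambda=e^{-2t}$ with $|t|\leq\tau$, and $w_0,\zeta\in\cc^d$ with $|w_0|+|\zeta|\leq C\sqrt N$, such that the quantities \eqref{defG} satisfy:
\begin{enumerate}
\item[(A1)] $x_0\in\rr^d$;
\item[(A2)] $|F(w_0)|e^{-|v|^2/2}\geq e^{-C\tau N}$;
\item[(A3)] $|G(z)|\leq C$ for all $z\in\cc^d$ with $|z|\leq1$;
\item[(A4)] $|G(i\eta)|e^{-|\eta|^2/2}\leq C\exp\big(-c\tau^4(\log N)^{-2}\dist(\eta,\Sigma')^2\big)$ for all $\eta\in\rr^d$, where $\Sigma'$ is a $(d-2)$-sphere through the origin with radius at most $C\sqrt N$.
\end{enumerate}
This is sufficient. Indeed, let us set $\Gamma(-\sqrt2\eta)=G(i\eta)e^{-|\eta|^2/2}$, $\Sigma=-\sqrt2\Sigma'$, and multiply the function $g$ in \eqref{factor} by $2^{d/2}$. Then \eqref{S1} follows from (A3), (A4), $G(0)=1$ and the Cauchy estimates. The bounds \eqref{S2} and \eqref{S3} follow from \eqref{factor}, \eqref{reP}, (A2) and \eqref{herm2}.

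We use the parameters
$$\ell=\lceil\log N\rceil,\qquad\eps=\frac{\tau}{8\ell},\qquad\beta=\frac{\eps\tau}{5}.$$

\subsubsection*{Step 1. Choice of a scale}
The numbers $r_j^2=\max(1,|w_{1+8j\eps}|^2)$, $0\leq j\leq\ell$, form a non-increasing sequence in $[1,N]$. There is thus an index $j<\ell$ such that $r_j^2\leq e\,r_{j+1}^2$. We set $r=r_j$ and $p=1+8j\eps+4\eps\leq1+\tau$. Notice that $|w_p|\leq r$. By \eqref{subgrad}, we have for all $w\in\cc^d$,
$$\log|F(w)|-\tfrac p2|w|^2\leq M(p\mp4\eps)\mp2\eps|w|^2\leq M(p)\mp2\eps\big(|w|^2-|w_{p\mp4\eps}|^2\big).$$
It follows that
\begin{align}
\log|F(w)|-\tfrac p2|w|^2&\leq M(p)-2\eps(|w|^2-r^2),\label{up}\\
\log|F(w)|-\tfrac p2|w|^2&\leq M(p)-2\eps(r^2/e-|w|^2),\qquad\text{if }r^2>e.\label{down}
\end{align}

Assume first that $r^2\leq e$. We take $w_0=w_p$, $\lambda=p^{-1/2}$ and $\zeta=p\overline{w_0}$. Then $\lambda\zeta=\overline v$, which gives (A1), and (A2) follows from \eqref{Mbounds}. The estimate \eqref{up} gives $\log|G(z)|\leq\frac12|z|^2-2\eps|w_0+\lambda z|^2+C$, whence (A3) and (A4) with $\Sigma'=\{0\}$. From now on, we assume that $r^2>e$.

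\subsubsection*{Step 2. Choice of the point $w_0$}
The squared angular momentum
$$A(w)=|\re w|^2|\im w|^2-(\re w\cdot\im w)^2=\tfrac14\big(|w|^4-|w^2|^2\big)$$
is unchanged when $w$ is multiplied by a complex number of modulus one. We introduce the concave function
$$\psi(s)=\frac{(1+s)^{1-1/\ell}-1}{1-1/\ell},\qquad 0\leq\psi(s)\leq s\quad(s\geq0),$$
and we maximize, with respect to $w\in\cc^d$ and to the sign $\pm$, the quantity
$$\log|F(w)|-\frac p2|w|^2+\frac\eps2|\re(e^{\pm i\tau}w)|^2-\frac{\beta}{2r^2}\psi(A(w)).$$
Let $w_0$ be a maximizer. Testing with $w_p$ shows that the maximum is at least $M(p)-\beta r^2/8$. Together with \eqref{up} and \eqref{down}, this yields
\begin{equation}\label{w0}
\tfrac14r^2\leq|w_0|^2\leq2r^2\qquad\text{and}\qquad\log|F(w_0)|-\tfrac p2|w_0|^2\geq M(p)-C\tau N.
\end{equation}
For any $w$, the mean of the two numbers $|\re(e^{\pm i\tau}w)|^2$ is $\cos^2\tau|\re w|^2+\sin^2\tau|\im w|^2\geq\sin^2\tau|w|^2$. After replacing $F$ by $F(e^{\mp i\tau}\cdot)$ and $w_0$ by $e^{\pm i\tau}w_0$, we may therefore assume that $w_0$ maximizes $\log|F|-\varphi$, where
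$$\varphi(w)=\frac p2|w|^2-\frac\eps2|\re w|^2+\frac{\beta}{2r^2}\psi(A(w)),$$
and that
\begin{equation}\label{rew0}
|\re w_0|\geq|w_0|\sin\tau.
\end{equation}
We define $\zeta\in\cc^d$ by $d\varphi(w_0)h=\re(\zeta\cdot h)$ for all $h\in\cc^d$. Whatever the choice of $\lambda$, the maximality of $w_0$ gives
\begin{equation}\label{touch}
\log|G(z)|\leq\varphi(w_0+\lambda z)-\varphi(w_0)-d\varphi(w_0)(\lambda z).
\end{equation}
The function $A$ is a sum of squares of quadratic forms, so that $|\nabla^2A|\leq C|w|^2$ and $|\nabla A|^2\leq CA|w|^2$. Since $0\leq\psi'\leq1$ and $|\psi''(s)|\leq(1+s)^{-1}$, the Hessian of $\varphi$ is bounded by $C$ on $\{|w|\leq2r+1\}$. Hence $|\zeta|\leq Cr\leq C\sqrt N$, and (A3) holds as soon as $|\lambda|\leq1$.

\subsubsection*{Step 3. Choice of the complex time}
We set $A_0=A(w_0)\leq N^2$ and $\sigma=\beta r^{-2}\psi'(A_0)$, and we notice that $e^{-3}\leq\psi'(A_0)\leq1$. For $\theta\in\rr$, we write $w_0=e^{i\theta}(X+i\Xi)$, with $X,\Xi\in\rr^d$ depending on $\theta$. By \eqref{w0}, we have $|\sigma X\cdot\Xi|\leq\beta\leq\frac\eps2\sin\frac\tau2$. The intermediate value theorem provides $\theta\in[-\frac\tau4,\frac\tau4]$ such that
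\begin{equation}\label{theta}
\sigma\,X\cdot\Xi=\eps\sin\theta\cos\theta.
\end{equation}
We fix this $\theta$. By \eqref{rew0}, $|X|\geq(\sin\tau-\frac\tau4)|w_0|\geq\frac\tau2|w_0|$. Thus $S=\sigma|X|^2$ satisfies
\begin{equation}\label{Sbound}
c\beta\tau^2\leq S\leq2\beta.
\end{equation}
We finally set
$$\lambda=\mu e^{i\theta},\qquad\mu^{-2}=p+S-\eps\sin^2\theta\in[1,1+2\tau].$$
Then $|\lambda|\leq1$, $\lambda=e^{-2t}$ with $|t|\leq\tau$, and $v=(X+i\Xi)/\mu$. The property (A2) follows from \eqref{Mbounds} and \eqref{w0}.

\subsubsection*{Step 4. The weight on the contour}
For $\eta\in\rr^d$, we have $w_0+i\lambda\eta=e^{i\theta}(X+iZ)$, with $Z=\Xi+\mu\eta$. We denote by $Z_\parallel\in\rr$ the coordinate of a vector $Z$ along $X/|X|$ and by $Z_\perp$ its component orthogonal to $X$. At the point $w=w_0+i\lambda\eta$,
$$|w|^2=|X|^2+|Z|^2,\qquad\re w=X\cos\theta-Z\sin\theta,\qquad A(w)=|X|^2|Z_\perp|^2.$$
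We introduce the defect of concavity
$$E(\eta)=\frac{\beta}{2r^2}\Big(\psi(A_0)+\psi'(A_0)\big(A(w)-A_0\big)-\psi(A(w))\Big)\geq0,$$
which is $O(|\eta|^2)$ near the origin. Up to an additive constant,
$$\varphi(w)=\frac12(p-\eps\sin^2\theta+S)|Z|^2-\frac S2Z_\parallel^2+\eps\sin\theta\cos\theta\,|X|Z_\parallel-E(\eta).$$
By \eqref{theta}, $\eps\sin\theta\cos\theta\,|X|=S\,\Xi_\parallel$. We obtain the identity
\begin{equation}\label{key}
\varphi(w_0+i\lambda\eta)-\varphi(w_0)=\frac{\Xi\cdot\eta}{\mu}+\frac12|\eta|^2-\frac{S\mu^2}{2}\eta_\parallel^2-E(\eta).
\end{equation}
The linear term in \eqref{key} is $d\varphi(w_0)(i\lambda\eta)=-\im(\lambda\zeta)\cdot\eta$. Hence $\im(\lambda\zeta)=-\Xi/\mu=-\im v$, which is (A1). Moreover, \eqref{touch} and \eqref{key} give
\begin{equation}\label{Gbound}
|G(i\eta)|e^{-|\eta|^2/2}\leq\exp\Big(-\frac{S\mu^2}{2}\eta_\parallel^2-E(\eta)\Big).
\end{equation}
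It remains to bound $E$ from below. We have
$$E(\eta)=\frac\sigma2(1+A_0)\,h\Big(\frac{1+A(w)}{1+A_0}\Big),\qquad h(s)=s-1-\frac{s^{1-1/\ell}-1}{1-1/\ell}.$$
Here $h(1)=h'(1)=0$ and $h''(s)=\ell^{-1}s^{-1-1/\ell}\geq\ell^{-1}\min(1,s^{-3/2})$, so that $h(s)\geq\frac{1}{2\ell}(\sqrt s-1)^2$ for all $s>0$. Since $|\sqrt{1+A}-\sqrt{1+A_0}|\geq|\sqrt A-\sqrt{A_0}|-1$, it follows that
$$E(\eta)\geq\frac{\sigma}{4\ell}\Big(\sqrt{1+A(w)}-\sqrt{1+A_0}\Big)^2\geq\frac{S}{8\ell}\big(|\Xi_\perp+\mu\eta_\perp|-|\Xi_\perp|\big)^2-1.$$
The right-hand side of \eqref{Gbound} is thus at most $\exp\big(1-\frac{S\mu^2}{8\ell}\dist(\eta,\Sigma')^2\big)$, where
$$\Sigma'=\{\eta\in\rr^d:\ \eta_\parallel=0,\ |\Xi_\perp+\mu\eta_\perp|=|\Xi_\perp|\}.$$
As $S/\ell\geq c\tau^4/\ell^2$ by \eqref{Sbound}, we obtain (A4). The proof of Theorem~\ref{sphere} is complete.

\subsection{Proof of Theorem~\ref{up_thick}}
According to Lemma~\ref{time}, it is enough to find $t\in\cc$ with $|t|\leq2\tau$ such that
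\begin{equation}\label{goal}
\|e^{-t\cH}f\|_{L^2(\omega)}\geq e^{-C\tau N}\gamma^{CL}.
\end{equation}
We shall use the following remark. If $0<\nu\leq\rho$, a ball $B(x,\rho)$ is covered by $C(\rho/\nu)^d$ balls of radius $\nu$ centered in it. Thus, if $|\omega\cap B(x,\rho)|\geq\gamma|B(x,\rho)|$,
\begin{equation}\label{cover}
\exists y\in B(x,\rho),\quad|\omega\cap B(y,\nu)|\geq c\gamma|B(y,\nu)|.
\end{equation}

\subsubsection*{Proof of (i)}
Let $t$, $x_0$, $g$, $\Gamma$, $\kappa$ and $\Sigma=\{0,\xi_1\}$ be given by Theorem~\ref{sphere}. We set $\Lambda=C_1\rho^2\kappa^{-1}\log N$, where $C_1\geq2$ is a constant to be chosen. By \eqref{S2}, it suffices to prove that $\|g\|_{L^2(\omega)}\geq\gamma^{C\Lambda}$. The first bound in \eqref{S1} implies that
\begin{equation}\label{growth}
\forall z\in\cc^2,\quad|g(z)|\leq C\kappa^{-1}\exp\Big(|\xi_1||\im z|+\frac{|\im z|^2}{4\kappa}\Big).
\end{equation}
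The second one shows that, for $K\geq1$,
$$\int_{\rr^2}g(x)e^{-\frac{|x-x_0|^2}{2K^2}}dx=2\pi K^2\int_{\rr^2}\Gamma(\xi)e^{-\frac{K^2|\xi|^2}{2}}d\xi=4\pi^2+O(K^{-1}).$$
We fix a large constant $K$. As $|g|\leq C\kappa^{-1}\leq N^3$ on $\rr^2$, the region $|x-x_0|\geq\sqrt N$ contributes $o(1)$ to the first integral. Consequently,
\begin{equation}\label{x1}
\exists x_1\in B(x_0,\sqrt N),\quad|g(x_1)|\geq c.
\end{equation}
If $\rho|\xi_1|\leq\Lambda$, the conclusion follows from \eqref{growth}, \eqref{x1} and Lemma~\ref{remez} on $B(x_1,\rho)$.

Assume now that $\rho|\xi_1|>\Lambda$. We filter out the frequency $\xi_1$. Let
$$\nu=\frac{\Lambda}{|\xi_1|}<\rho,\qquad s=\frac{\Lambda}{|\xi_1|^2}\leq1,\qquad g_0(x)=\int_{|\xi|\leq|\xi_1|/2}e^{i(x-x_0)\cdot\xi}e^{-s|\xi|^2}\Gamma(\xi)\,d\xi.$$
Since $|\xi_1|\geq2$, the Fourier density of $g_0$ satisfies \eqref{S1} with $\Sigma=\{0\}$. Hence $g_0$ satisfies \eqref{growth} without the term $|\xi_1||\im z|$, as well as \eqref{x1} at some point $x_1$, with constants independent of $C_1$. Let $y\in B(x_1,\rho)$ be given by \eqref{cover}. The ball $B(y,\nu/2)$ fills a proportion at least $cN^{-2}$ of $B(x_1,2\rho)$. By Lemma~\ref{remez},
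$$\sup_{B(y,\nu/2)}|g_0|\geq\exp(-C_2\rho^2\kappa^{-1}\log N),$$
with $C_2$ independent of $C_1$. On the other hand, $|e^{s\Delta}g-g_0|\leq C\kappa^{-1}e^{-\Lambda/4}$ on $\rr^2$, and the heat kernel at time $s$ has mass $e^{-\nu^2/(16s)}=e^{-\Lambda/16}$ outside $B(0,\nu/2)$. Therefore,
$$\sup_{B(y,\nu/2)}|g_0|\leq\sup_{B(y,\nu)}|g|+C\kappa^{-1}e^{-\Lambda/16}.$$
With $C_1=32C_2+2$, we get $\sup_{B(y,\nu)}|g|\geq e^{-\Lambda}$. By \eqref{growth}, $|g|\leq e^{C\Lambda}$ on the complex ball of center $y$ and radius $9\nu$. Lemma~\ref{remez} on $B(y,\nu)$, together with $\nu\geq cN^{-1/2}$, then gives $\|g\|_{L^2(\omega)}\geq\gamma^{C\Lambda}$. This proves (i).

\subsubsection*{Proof of (ii)}
We use \eqref{factor} with $w_0=w_1$, $\zeta=\overline{w_1}$ and $\lambda=e^{i\theta}$, $\theta\in\rr$. Then $x_0$ is the real point $x(\theta)=\sqrt2\re(e^{-i\theta}w_1)$, which satisfies $|x(\theta)|\leq\sqrt{2N}$. By \eqref{reP}, we have for all $y\in\rr^d$,
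$$|f_{e^{i\theta}}(x(\theta)+y)|=c_de^{M(1)+|y|^2/2}|J_y(e^{i\theta})|,$$
where
$$J_y(\lambda)=\int_{\rr^d}e^{-i\lambda\overline{w_1}\cdot\eta}\,\frac{F(w_1+i\lambda\eta)}{F(w_1)}\,e^{-|\eta|^2/2-i\sqrt2\eta\cdot y}\,d\eta.$$
The function $J_y$ is entire and $J_y(0)=(2\pi)^{d/2}e^{-|y|^2}$. By \eqref{herm1}, $|f_{e^{i\theta}}|\leq m$ on $\rr^d$, with $m=CN^{d/4}$. Jensen's inequality and \eqref{Mbounds} give
$$\frac1{2\pi}\int_0^{2\pi}\log\frac{m}{|f_{e^{i\theta}}(x(\theta)+y)|}\,d\theta\leq C\log N+\frac{|y|^2}{2}.$$
The integrand is non-negative. Integrating over $|y|\leq2\rho$, we find $\theta\in[0,\tau]$ such that
\begin{equation}\label{logint}
\int_{B(x(\theta),2\rho)}\log\frac{m}{|f_{e^{i\theta}}(x)|}\,dx\leq C\rho^{d+2}\tau^{-1}\log N.
\end{equation}
Let $\nu=\rho(\rho/\sqrt N)^{\frac1{d+1}}\leq\rho$, so that $\nu^{-d}\rho^{d+2}=\nu\sqrt N=L\tau/\log N$, and let $y\in B(x(\theta),\rho)$ be given by \eqref{cover}. By \eqref{logint}, $\sup_{B(y,\nu)}|f_{e^{i\theta}}|\geq me^{-CL}$. By \eqref{herm1}, $|f_{e^{i\theta}}|\leq me^{CL}$ on the complex ball of center $y$ and radius $9\nu$. Lemma~\ref{remez} yields \eqref{goal} with $t=-i\theta/2$. This proves (ii).

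\subsection{Proof of Theorem~\ref{up_random}}
Since $0<a<a_c\leq2$, we can fix $\eps>0$ such that
$$\eps<\min\Big(\frac a{20},\,1-\frac a2\Big)\qquad\text{and}\qquad(d+7)\eps\leq\frac{d-1}{2}(a_c-a).$$
We set
$$\tau=N^{-\eps},\qquad L=\lceil N^{1-\frac a2-\eps}\rceil,\qquad D=N^{3\eps}\sqrt L,\qquad Y=C_1\sqrt N,$$
where $C_1\geq1$ is a constant depending only on $d$, chosen in Step 3. For large $N$, we have $D\leq\sqrt N$, and the number $\kappa$ of Theorem~\ref{sphere} is at least $N^{-5\eps}$. The definition of $a_c$ gives
\begin{equation}\label{numerology}
N^{-\frac{d\delta}{2}}\,\frac{L^d}{D^2N^{\frac{d-2}{2}}}\geq N^{\frac{d-1}{2}(a_c-a)-(d+5)\eps}\geq N^{2\eps}.
\end{equation}

\subsubsection*{Step 1. Polynomials near a sphere}
For a unit vector $e$ and $0\leq R\leq C\sqrt N$, we write $\xi_\perp=\xi-(\xi\cdot e)e$ and consider
$$U=U_{e,R}=\big\{\xi\in\rr^d:\ |\xi\cdot e|\leq D,\ \big||\xi_\perp|-R\big|\leq D\big\}.$$
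Let $\mathcal P\subset L^2(U)$ be the space of polynomials of degree at most $L$, let $(q_j)$ be an orthonormal basis of $\mathcal P$, and let $\mathcal K=\sum_j|q_j|^2$. We claim that
\begin{equation}\label{christoffel}
\forall\xi^0\in U,\quad\mathcal K(\xi^0)\geq\frac{cL^d}{D^2N^{\frac{d-2}{2}}}.
\end{equation}
Since $\mathcal K(\xi^0)\geq|q(\xi^0)|^2/\|q\|_{L^2(U)}^2$ for all non-zero $q\in\mathcal P$, it suffices to exhibit a polynomial peaking at $\xi^0$. Let $n$ be the largest odd integer with $(d+3)n\leq L$. The function $\chi(s)=\sin(n\arcsin s)/(ns)$ is an even polynomial of degree $n-1$, with $\chi(0)=1$ and $|\chi(s)|\leq2/(1+n|s|)$ on $[-1,1]$. If $R\leq4D$, we take $q(\xi)=\chi(|\xi-\xi^0|/(12D))^d$, for which $\|q\|^2_{L^2(U)}\leq C(D/n)^d$. If $R>4D$, we take
$$q(\xi)=\chi\Big(\frac{(\xi-\xi^0)\cdot e}{2D}\Big)\,\chi\Big(\frac{|\xi_\perp|^2-|\xi^0_\perp|^2}{4RD}\Big)\,\chi\Big(\frac{|\xi_\perp-\xi^0_\perp|}{3R}\Big)^d.$$
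We integrate $|q|^2$ first on the spheres where $\xi\cdot e$ and $|\xi_\perp|$ are constant, and then in these two variables. We find $\|q\|^2_{L^2(U)}\leq C(R/n)^{d-2}(D/n)^2$. In both cases, $q\in\mathcal P$ and $q(\xi^0)=1$, which proves \eqref{christoffel}.

For $y\in\rr^d$, let $\Pi_y$ be the orthogonal projection of $L^2(U)$ onto $e^{-iy\cdot\xi}\mathcal P$. By the Plancherel theorem,
\begin{equation}\label{plancherel}
\forall h\in L^2(U),\quad\int_{\rr^d}\|\Pi_yh\|^2_{L^2(U)}\,dy=(2\pi)^d\int_U\mathcal K|h|^2\,d\xi.
\end{equation}
The set $U$ contains a unit ball centered in $B(0,C\sqrt N)$. By \eqref{coeff}, the coefficients of any $q\in\mathcal P$ are therefore bounded by $N^{CL}\|q\|_{L^2(U)}$. With $\check h(y)=\int_Ue^{iy\cdot\xi}h(\xi)\,d\xi$, it follows that
\begin{equation}\label{jetproj}
\|\Pi_yh\|_{L^2(U)}\leq N^{CL}\max_{|\alpha|\leq L}|\partial^\alpha\check h(y)|.
\end{equation}

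\subsubsection*{Step 2. Random sampling}
We recall the matrix Chernoff inequality \cite[Theorem~1.1]{Tropp}. If finitely many independent random non-negative Hermitian matrices of size $m$ have norms at most $1/\Lambda$, and if their expectations add up to the identity $I$, then their sum is at least $\frac12I$ with probability at least $1-me^{-\Lambda/8}$.

We take $\Lambda=\lceil N^\eps\rceil$ and we consider the random operator
$$\cS=\sum_{k\in\zz^d}\un_{\{|x_k|\leq Y\}}\Pi_{x_k},\qquad\mathbb E\cS=(1-\delta)\int_{|y|\leq Y}\Pi_y\,\frac{dy}{|y|^{d\delta}},$$
where $(1-\delta)|y|^{-d\delta}$ is the Jacobian of $\Psi^{-1}$. At most $CN^{d/2}$ indices can contribute to $\cS$. Let $\widetilde\cS$ be obtained by replacing each $\Pi_{x_k}$ by $\Pi_y$, with $y$ a point of $N^{-d-1}\zz^d$ nearest to $x_k$. As $\|\Pi_y-\Pi_{y'}\|\leq C\sqrt N|y-y'|$ in operator norm, we have $\|\cS-\widetilde\cS\|\leq1$. All possible terms of $\widetilde\cS$ have their ranges in a deterministic subspace of dimension at most $N^C$. On this subspace, we set $Q=\mathbb E\widetilde\cS+\Lambda I$. We apply the Chernoff inequality to the terms of $Q^{-1/2}\widetilde\cS Q^{-1/2}$ together with $\Lambda$ copies of $Q^{-1}$. This gives $\widetilde\cS+\Lambda I\geq\frac12Q$, and therefore
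\begin{equation}\label{chernoff}
\cS\geq\tfrac12\mathbb E\cS-\Lambda I\quad\text{on }L^2(U),
\end{equation}
with probability at least $1-N^Ce^{-\Lambda/8}$.

For each $N$, we fix a family of at most $N^C$ pairs $(e,R)$ such that every $(d-2)$-sphere centered at the origin, with radius as in Theorem~\ref{sphere}, is at Hausdorff distance at most $1$ from one of the spheres $\{\xi\cdot e=0,\ |\xi|=R\}$. By the Borel-Cantelli lemma, almost surely, \eqref{chernoff} holds for all large $N$ and all pairs of the family. We fix a $\delta$-array with this property.

\subsubsection*{Step 3. Conclusion}
Let $t$ and $g$ be given by Theorem~\ref{sphere}. After multiplying $g$ by $e^{-i\xi_*\cdot x}$, where $\xi_*$ is the center of $\Sigma$, we may assume that $\Sigma$ is centered at the origin. This preserves \eqref{S2} and \eqref{S3}, up to the value of $C$. We choose $U=U_{e,R}$ from the above family, adapted to $\Sigma$, and we write $g=\check h+g^\sharp$, where $h\in L^2(U)$ and the Fourier transform of $g^\sharp$ vanishes on $U$.

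The second bound in \eqref{S1} gives $\|h\|_{L^2(U)}\geq c$. Outside $U$, the distance to $\Sigma$ is at least $D-1$. Since $\kappa D^2\geq N^\eps L$, the first bound in \eqref{S1} gives
\begin{equation}\label{tail}
\forall|\alpha|\leq L,\quad\|\partial^\alpha g^\sharp\|_{L^2(\rr^d)}+\|\partial^\alpha g^\sharp\|_{L^\infty(\rr^d)}\leq N^{CL}e^{-N^\eps L/4}.
\end{equation}
By \eqref{S3} and the Cauchy estimates, $|\partial^\alpha g(y)|\leq N^{CL}e^{CN-|y|^2/7}$ for $y\in\rr^d$ and $|\alpha|\leq L$. As $L\log N=o(N)$, it follows from \eqref{jetproj} and \eqref{tail} that
$$\int_{|y|>Y}\|\Pi_yh\|^2_{L^2(U)}\,dy=o(1)\qquad(N\to+\infty),$$
uniformly in $f$, if $C_1$ is large enough. We deduce from \eqref{numerology}, \eqref{christoffel} and \eqref{plancherel} that $\langle(\mathbb E\cS)h,h\rangle\geq cN^{2\eps}\|h\|^2_{L^2(U)}$. Then \eqref{chernoff} gives, for large $N$,
\begin{equation}\label{frame}
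\sum_{|x_k|\leq Y}\|\Pi_{x_k}h\|^2_{L^2(U)}\geq\|h\|^2_{L^2(U)}\geq c.
\end{equation}

Let $r=e^{-\langle Y\rangle^a}$, so that $B(x_k,r)\subset\omega_a$ when $|x_k|\leq Y$. By \eqref{S1}, $|g(z)|\leq N^C$ when $|\im z|\leq N^{-1/2}$. Lemma~\ref{jets}, applied with the radius $N^{-1/2}$, gives
$$\max_{|\alpha|\leq L}|\partial^\alpha g(x_k)|\leq N^{CL}\big(r^{-L-d}\|g\|_{L^2(\omega_a)}+r^L\big).$$
We insert this bound and \eqref{tail} in \eqref{jetproj}, and then in \eqref{frame}. The sum has at most $CN^{d/2}$ terms and $r\leq e^{-N^{a/2}}$. The contributions of $r^L$ and $g^\sharp$ thus tend to zero, and we obtain
$$\|g\|_{L^2(\omega_a)}\geq N^{-CL}r^{L+d}\geq e^{-CN^{1-\eps}}.$$
By \eqref{S2}, $\|e^{-t\cH}f\|_{L^2(\omega_a)}\geq e^{-C\tau N}$. Theorem~\ref{up_random} then follows from Lemma~\ref{time}.

\section{Proof of the null-controllability results}\label{proof_control}
\subsection{Sufficient conditions}
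The Lebeau-Robbiano iteration \cite{LR} only needs a time-integrated inequality at low frequencies, see \cite{Miller10}. We give the short proof of the version that we use.

\begin{lemma}\label{LRlemma}
Let $(\tau_j)$ be a non-increasing summable sequence of positive numbers and $C_0\geq1$. Assume that for all large $j$, we have $n_j:=2^j\tau_j\geq1$ and
$$\forall f\in\cE_{2^j},\quad\|f\|\leq e^{C_0n_j}\cO_{\tau_j,\omega}(f).$$
Then \eqref{heat} is null-controllable from $\omega$ in any positive time.
\end{lemma}

\begin{proof}
Let $j$ be large and $\phi_j\in L^2(\rr^d)$. The assumption gives $|\langle\phi_j,e^{-\tau_j\cH}f\rangle|\leq e^{C_0n_j}\|\phi_j\|\cO_{\tau_j,\omega}(f)$ for all $f\in\cE_{2^j}$. By the Riesz representation theorem, there is a control $u_j$ on $(0,\tau_j)\times\omega$, of norm at most $e^{C_0n_j}\|\phi_j\|$, which steers $\phi_j$ to a state orthogonal to $\cE_{2^j}$. This state has norm at most $2e^{C_0n_j}\|\phi_j\|$. After a free evolution during the time $(2C_0+1)\tau_j$, we reach a state $\phi_{j+1}$ with
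$$\|\phi_{j+1}\|\leq e^{-(3C_0+1)n_j}\|\phi_j\|.$$
Since $n_{j+1}\leq2n_j$, the next control $u_{j+1}$ has norm at most $\|\phi_j\|$. Starting from $\phi_{j_0}=f_0$, both $\|\phi_j\|$ and the norms of the controls decay geometrically. The concatenated control is square integrable and steers $f_0$ to zero in the time $(2C_0+2)\sum_{j\geq j_0}\tau_j$, which is arbitrarily small when $j_0$ is large.
\end{proof}

Assertion (i) of Theorem~\ref{control_array} follows from Theorem~\ref{up_random} and Lemma~\ref{LRlemma}, with $\tau_j=2^{-\eps j}$.

Assume that $d=2$ and that \eqref{logcond} holds. We apply Theorem~\ref{up_thick}~(i) with the parameters $\rho,\gamma$ associated to $R=C\sqrt N$, and with $\tau=(\log N)^{-6/5}$. For large $N$, we have $\rho\leq\sqrt N$ and
$$L\log\frac1\gamma\leq CN(\log N)^{\frac{24}{5}+3-9}=C\tau N.$$
These times $\tau$ are summable along $N=2^j$, so that Lemma~\ref{LRlemma} applies.

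Finally, a $(\delta,a)$-thick set satisfies the first condition in \eqref{logcond}, in any dimension, with $\rho=K\langle R\rangle^\delta$ and $\log\frac1\gamma\leq K'R^a$, for some $K'$ depending on the set. When $d=2$ and $2\delta+a<2$, the second condition holds as well, and this proves the sufficiency part of Theorem~\ref{control_plane}. When $a<\frac{d+2}{d+1}(1-\delta)$, the exponent $L$ of Theorem~\ref{up_thick}~(ii) satisfies
$$L\log\frac1\gamma\leq K''N^{1-\frac12\left(\frac{d+2}{d+1}(1-\delta)-a\right)}\tau^{-1}\log N.$$
This is at most $\tau N$ for large $N$, if $\tau=N^{-\eps}$ and $\eps>0$ is small. Lemma~\ref{LRlemma} then proves Theorem~\ref{control_all}.

\subsection{Necessary conditions}
We count parameters, as is customary when constructing eigenfunctions that vanish to high order (see e.g.\ \cite{GMZ} for the torus). We treat two cases at once:
$$V_N=\ker(\cH-2N-d)\ \text{ and }\ m=d-1,\qquad\text{or}\qquad V_N=\cE_N\ \text{ and }\ m=d.$$
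In both cases, $\dim V_N\geq cN^m$, and the vanishing of all derivatives of order less than $L\in\nn$ at a given point imposes at most $CL^m$ linear conditions on $V_N$. In the first case, this is because the eigenvalue equation determines these derivatives from those containing $\partial_{x_1}$ at most once. We set $b=\frac dm(1-\delta)$ and we fix a $\delta$-array and $\Lambda\geq1$.

Let $L_0=\lfloor c_0N\rfloor$, with $c_0>0$ so small that vanishing to order $L_0$ at the origin imposes at most $\frac12\dim V_N$ conditions. Let $f\in V_N$, $\|f\|=1$, satisfy these conditions. By \eqref{herm2} and the Schwarz lemma in the complex ball of radius $\sqrt N$, we have $|f(x)|\leq e^{CN}(|x|/\sqrt N)^{L_0}$ when $|x|\leq\sqrt N$. Using \eqref{herm2} again for large $|x|$, we find $K=K(d,\Lambda)\geq1$ such that, for large $N$,
$$\|f\|_{L^2(\rr^d\setminus\Omega)}\leq e^{-\Lambda N},\qquad\Omega=\{K^{-1}\sqrt N\leq|x|\leq K\sqrt N\}.$$
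In the rest of the argument, $c_1,c_2$ and $C_1$ may depend on $\Lambda$, but not on the array. At most $C_1N^{mb/2}$ balls of $\omega_a$ meet $\Omega$, and their radii are at most a number $r$ with $\sqrt N\,r\leq\exp(-c_1N^{a/2})$. We require $f$ to vanish to order $L=\lfloor c_2N^{1-b/2}\rfloor$ at their centers. If $c_2$ is small, this imposes fewer than $\frac12\dim V_N$ further conditions, so that such a normalized $f$ exists. By \eqref{herm1} and the Schwarz lemma in complex balls of radius $N^{-1/2}$, the $L^2$-norm of $f$ on each of these balls is at most $N^C(\sqrt N\,r)^Lr^{d/2}\leq N^C(\sqrt N\,r)^{L+1}$. Therefore,
$$\|f\|_{L^2(\omega_a)}\leq e^{-\Lambda N}+C_1N^C\exp\big(-c_1c_2N^{1+\frac{a-b}{2}}\big).$$
If $a\geq b$, we get $\|f\|_{L^2(\omega_a)}\leq e^{-cN}$ for large $N$. If $a>b$, the constant $c$ can be taken arbitrarily large.

In the case $V_N=\cE_N$, this is Proposition~\ref{no_spectral}. In the case of the eigenspace, $b=a_c$ and
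$$\|e^{-T\cH}f\|=e^{-(2N+d)T},\qquad\cO_{T,\omega_a}(f)\leq\|f\|_{L^2(\omega_a)}\leq e^{-cN}.$$
The estimate \eqref{obs} thus fails when $2T<c$. This proves assertions (ii) and (iii) of Theorem~\ref{control_array}. Since $\omega_a$ is $(\delta,a)$-thick, it also proves the necessity part of Theorem~\ref{control_plane}.

\section{Appendix}\label{appendix}
\subsection{Bounds on Hermite functions}
Mehler's formula \cite[Lemma~1.1.1]{Thangavelu} gives, for $0<\mu<1$ and $x,y\in\rr^d$,
$$\sum_{\alpha\in\nn^d}\mu^{|\alpha|}|\Phi_\alpha(x+iy)|^2=\big(\pi(1-\mu^2)\big)^{-\frac d2}\exp\Big(-\frac{1-\mu}{1+\mu}|x|^2+\frac{1+\mu}{1-\mu}|y|^2\Big).$$
If $N\geq1$ and $f\in\cE_N$ with $\|f\|=1$, then $|f(x+iy)|^2$ is at most $\mu^{-N}$ times this sum. Choosing first $1-\mu=(|y|+N^{-1/2})/(22\sqrt N)$ and then $\mu=\frac12$, we obtain
\begin{align}
|f(x+iy)|&\leq CN^{d/4}e^{C\sqrt N|y|},\qquad\text{if }|y|\leq10\sqrt N,\label{herm1}\\
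|f(x+iy)|&\leq C^Ne^{-|x|^2/6+3|y|^2/2}.\label{herm2}
\end{align}

\subsection{Local estimates for analytic functions}
We rely on the following result of Kovrijkine \cite[Lemma~1]{Kovrijkine}. If $\phi$ is holomorphic in the disc $\{|s|<5\}$, with $|\phi(0)|\geq1$ and $M=\max_{|s|\leq4}|\phi(s)|$, and if $J\subset[0,1]$ has positive measure, then
$$\sup_{[0,1]}|\phi|\leq(C/|J|)^{\log M/\log2}\sup_J|\phi|.$$
The next lemma is its usual multidimensional form.

\begin{lemma}\label{remez}
Let $n\geq1$, $B=B(y,\rho)\subset\rr^n$, and $h$ be an entire function on $\cc^n$ with $|h|\leq M$ on $\{|z-y|\leq9\rho\}$ and $\sup_B|h|\geq Me^{-L}$, for some $M>0$ and $L\geq1$. If $E\subset B$ is measurable and $|E|\geq\gamma|B|$, with $0<\gamma\leq\frac12$, then
$$\sup_E|h|\geq M\gamma^{CL}\qquad\text{and}\qquad\|h\|_{L^2(E)}\geq M|B|^{1/2}\gamma^{CL},$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
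Let $x_*\in\overline B$ maximize $|h|$ on $\overline B$. Polar coordinates at $x_*$ provide a unit vector $e$ such that $J=\{s\in[0,1]:\ x_*+2\rho se\in E\}$ has measure at least $c\gamma$. Kovrijkine's estimate for $\phi(s)=h(x_*+2\rho se)/h(x_*)$ gives the first bound. The second one follows by applying the first to the set $\{x\in E:\ |h(x)|^2\leq2\|h\|^2_{L^2(E)}/|E|\}$, whose measure is at least $|E|/2$.
\end{proof}

By expansion in Legendre polynomials on a cube, any polynomial $q=\sum_\alpha q_\alpha x^\alpha$ of degree at most $n$, with $n\geq1$, satisfies
\begin{equation}\label{coeff}
\max_\alpha|q_\alpha|\leq C^n\|q\|_{L^2(B(0,1))}.
\end{equation}

\begin{lemma}\label{jets}
Let $y\in\rr^d$, $0<2r\leq R\leq1$, and $h$ be an entire function with $|h|\leq M$ on $\{z\in\cc^d:\ |z-y|\leq R\}$. For all integers $L\geq1$ and all $|\alpha|\leq L$,
$$\frac{|\partial^\alpha h(y)|}{\alpha!}\leq C^Lr^{-L}\Big(r^{-d/2}\|h\|_{L^2(B(y,r))}+M(r/R)^{2L}\Big).$$
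\end{lemma}

\begin{proof}
The Taylor polynomial $q$ of degree $2L$ of $h$ at $y$ satisfies $|h-q|\leq M(r/R)^{2L}$ on $B(y,r)$, by the Cauchy estimates on complex lines. We apply \eqref{coeff} to $x\mapsto q(y+rx)$.
\end{proof}

\subsection{From complex times to real times}
\begin{lemma}\label{time}
Let $N\geq2$, $N^{-1/2}\leq\tau\leq\frac12$, $\Lambda\geq\tau N$ and $f\in\cE_N$ with $\|f\|=1$. If $\|e^{-t_0\cH}f\|_{L^2(\omega)}\geq e^{-\Lambda}$ for some $t_0\in\cc$ with $|t_0|\leq2\tau$, then $\cO_{\tau,\omega}(f)\geq e^{-C\Lambda}$.
\end{lemma}

\begin{proof}
We choose a unit vector $\phi\in L^2(\omega)$ such that the entire function $h(t)=\langle e^{-t\cH}f,\phi\rangle_{L^2(\omega)}$ satisfies $|h(t_0)|\geq e^{-\Lambda}$. We have $|h|\leq e^{C\tau N}$ on $\{|t|\leq5\tau\}$. In this disc slit along $[0,\tau]$, the harmonic measure of the slit is bounded from below on $\{|t|\leq2\tau\}$ by a universal constant. The two-constants theorem gives $\sup_{[0,\tau]}|h|\geq e^{-C\Lambda}$. Lemma~\ref{remez}, with $n=1$ and $E=B=(0,\tau)$, then yields
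$$\cO_{\tau,\omega}(f)\geq\|h\|_{L^2(0,\tau)}\geq\sqrt\tau\,e^{-C\Lambda}.$$
The factor $\sqrt\tau$ is absorbed in the exponential, since $\Lambda\geq\sqrt N\geq\log(1/\tau)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} P. Alphonse, A. Seelmann, \textit{Quantitative spectral inequalities for the anisotropic Shubin operators and applications to null-controllability}, arXiv:2212.10842.
\bibitem{Bargmann} V. Bargmann, \textit{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. 14 (1961), 187--214.
\bibitem{BJP} K. Beauchard, P. Jaming, K. Pravda-Starov, \textit{Spectral estimates for finite combinations of Hermite functions and null-controllability of hypoelliptic quadratic equations}, Studia Math. 260 (2021), 1--43.
\bibitem{CDL} A. Cohen, M. A. Davenport, D. Leviatan, \textit{On the stability and accuracy of least squares approximations}, Found. Comput. Math. 13 (2013), 819--834.
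\bibitem{Coron} J.-M. Coron, \textit{Control and nonlinearity}, Mathematical Surveys and Monographs 136, AMS (2007).
\bibitem{DSV} A. Dicke, A. Seelmann, I. Veseli\'c, \textit{Uncertainty principle for Hermite functions and null-controllability with sensor sets of decaying density}, J. Fourier Anal. Appl. 29 (2023), arXiv:2201.11703.
\bibitem{DSV2} A. Dicke, A. Seelmann, I. Veseli\'c, \textit{Spectral inequality with sensor sets of decaying density for Schr\"odinger operators with power growth potentials}, arXiv:2206.08682.
\bibitem{EV} M. Egidi, I. Veseli\'c, \textit{Sharp geometric condition for null-controllability of the heat equation on $\rr^d$ and consistent estimates on the control cost}, Arch. Math. 111 (2018), 85--99.
\bibitem{GMZ} P. Germain, I. Moyano, H. Zhu, \textit{On the vanishing of eigenfunctions of the Laplacian on tori}, arXiv:2406.19925.
\bibitem{HJ} V. Havin, B. J\"oricke, \textit{The uncertainty principle in harmonic analysis}, Springer (1994).
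\bibitem{Kovrijkine} O. Kovrijkine, \textit{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.
\bibitem{LR} G. Lebeau, L. Robbiano, \textit{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{MZ} E. Malinnikova, J. Zhu, \textit{Spectral inequalities for Schr\"odinger equations and quantitative propagation of smallness in the plane}, arXiv:2505.03996.
\bibitem{Martin} J. Martin, \textit{Uncertainty principles in Gelfand-Shilov spaces and null-controllability}, arXiv preprint (2021).
\bibitem{MP} J. Martin, K. Pravda-Starov, \textit{Spectral inequalities for combinations of Hermite functions and null-controllability for evolution equations enjoying Gelfand-Shilov smoothing effects}, J. Inst. Math. Jussieu 22 (2023).
\bibitem{Miller08} L. Miller, \textit{Unique continuation estimates for sums of semiclassical eigenfunctions and null-controllability from cones}, preprint (2008).
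\bibitem{Miller10} L. Miller, \textit{A direct Lebeau-Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B 14 (2010), 1465--1485.
\bibitem{Sjostrand} J. Sj\"ostrand, \textit{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\bibitem{Thangavelu} S. Thangavelu, \textit{Lectures on Hermite and Laguerre expansions}, Princeton University Press (1993).
\bibitem{Thomas} L. E. Thomas, \textit{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973), 335--343.
\bibitem{Tropp} J. A. Tropp, \textit{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.
\bibitem{WWZZ} G. Wang, M. Wang, C. Zhang, Y. Zhang, \textit{Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\rr^n$}, J. Math. Pures Appl. 126 (2019), 144--194.
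\bibitem{Wang} Y. Wang, \textit{Quantitative 2D propagation of smallness and control for 1D heat equations with power growth potentials}, arXiv:2403.07643.
\bibitem{ZZ} J. Zhu, J. Zhuge, \textit{Spectral inequality for Schr\"odinger equations with power growth potentials}, arXiv:2301.12338.
\end{thebibliography}

\end{document}
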